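\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[scale=0.80]{geometry}
\usepackage{hyperref}
\newtheorem{result}{Result}

\begin{document}
\title{Late-time fate of dark energy in symmetric teleparallel gravity for arbitrary $f(Q)$ and all flat FLRW connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which dark energy histories $f(Q)$ gravity can produce from conserved dust and radiation, for an arbitrary Lagrangian and all three flat FLRW connections. Suppose that the universe starts in a standard radiation era. We prove that it can end in a big or little rip only on the third connection, with $f$ convex, $Q\to-\infty$ and $f_Q=O(1/H)$. This case does occur: we construct smooth Lagrangians whose solutions follow $\Lambda$CDM as closely and as long as desired and then reach a big rip. A dark energy which initially scales like dust can never end in a rip. Consequently, no $f(Q)$ with a standard radiation era yields the complete quintom history of the first Gong-Zhang parametrization, whereas the future deceleration of the second is realized together with a matter era. We also prove that any crossing of the phantom divide forces a minimum departure of $f_Q$ from unity. For the DESI DR2 central expansion history, the smallest departure over all Lagrangians and connections lies between $1.3\%$ and $2.5\%$.
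\end{abstract}

\section{Introduction}\label{sec:1}
Supernova observations have established that the cosmic expansion is accelerating \cite{riess,perlmutter}. General relativity (GR) accommodates this with a cosmological constant. The DESI measurements, however, favor a dark energy equation of state (EoS) parameter $\omega_{DE}$ which evolves and crosses $-1$ \cite{desi}. A lasting phantom phase would also change the fate of the universe, since it may lead to a big rip \cite{caldwell}.

Modified gravity offers a geometric origin for such behavior. Jim\'enez et al. \cite{jimenez} introduced $f(Q)$ gravity, where $Q$ is the non-metricity scalar. Garg et al. \cite{garg} combined $f=Q+\alpha Q^n$ with the two Gong-Zhang parametrizations \cite{gong}. They reported a quintom future with super-exponential expansion for the first, and future deceleration without a matter era for the second. Patle and Singh \cite{patle} carried out a related analysis in $f(T)$ gravity.

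The flat FLRW metric admits three homogeneous and isotropic connections $\Gamma_1,\Gamma_2,\Gamma_3$ \cite{hohmann,dambrosio,dimakis}, and Ref. \cite{garg} uses $\Gamma_1$. This branch is well understood. Its background dynamics is that of $f(T)$ gravity \cite{hju,bamba}, and $f$ can be reconstructed from the expansion rate \cite{albuquerque}. Less is known about the other two. Chakraborty et al. \cite{chakraborty} reconstructed the $\Lambda$CDM history on each branch, numerically in the case of $\Gamma_3$. Paliathanasis \cite{paliathanasis} and Dutta et al. \cite{dutta} analyzed the phase space, and Guzm\'an et al. \cite{guzman} found sudden singularities. Phantom crossing has been obtained in particular models \cite{shi,tuccio}, and Basilakos et al. \cite{basilakos} rewrote $\Gamma_2$ as a quintom-like system. To our knowledge, neither a criterion for a rip nor a bound on phantom crossing has been given for all Lagrangians and all three branches.

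In the present paper, we obtain both. We find necessary conditions for a hot universe to end in a rip (Result \ref{r2}) and show that the one case they leave open is realized (Result \ref{r4}). This decides the two scenarios of Ref. \cite{garg} for every $f$ (Result \ref{r3}). We then bound the departure of $f_Q$ from unity which a phantom crossing requires (Result \ref{r5}). The treatment is analytic, and no data are fitted.

The paper has six sections. Section \ref{sec:2} collects the field equations, and section \ref{sec:3} derives the early and late behavior of their solutions. Section \ref{sec:4} treats the Gong-Zhang models and constructs the rip solution. Section \ref{sec:5} contains the constraints from phantom crossing, and section \ref{sec:6} gives the conclusions.

\section{The basic equations for the three connections}\label{sec:2}
With $8\pi G=1$, we take the action and metric
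\begin{equation}
\mathcal S=\int\left[\tfrac12 f(Q)+\mathcal L_m\right]\sqrt{-g}\,d^4x,\qquad ds^2=-dt^2+a^2(t)\,d\mathbf x^2 .
\end{equation}
The convention of Ref. \cite{garg} follows from $(Q,f)\to(-Q,-f)$, which leaves $f_Q$ unchanged. A dot denotes $d/dt$, a prime denotes $d/d\ln a$, and $H=\dot a/a$. Matter consists of conserved dust and radiation,
\begin{equation}\label{matter}
\rho=\rho_{m0}a^{-3}+\rho_{r0}a^{-4},\qquad p=\tfrac13\rho_{r0}a^{-4},\qquad \rho_{m0},\rho_{r0}>0 .
\end{equation}
We write $\phi=f_Q$ and $V=\frac12(Q\phi-f)$, so that $\dot V=\frac12Q\dot\phi$. The effective gravitational coupling is $1/\phi$. The field equations (see Eqs. (25)--(33) of Ref. \cite{chakraborty}) take the common form
\begin{align}
3H^2\phi&=\rho+V+\lambda S,\label{F1}\\
-2\frac{d}{dt}(H\phi)&=\rho+p+S,\label{F2}
\end{align}
with the entries of Table \ref{tab:1}. There $\gamma(t)$ is the connection function, and the connection equation has been integrated once, with constant $C$.

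\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Branch & $Q$ & $S$ & $\lambda$ & Connection equation\\
\hline
$\Gamma_1$ & $-6H^2$ & $0$ & $0$ & none\\
$\Gamma_2$ & $-6H^2+9H\gamma+3\dot\gamma$ & $-3\gamma\dot\phi$ & $1/2$ & $a^3\dot\phi=C$\\
$\Gamma_3$ & $-6H^2+9H\gamma+3\dot\gamma$ & $\gamma\dot\phi$ & $3/2$ & $a^5\gamma^2\dot\phi=C$\\
\hline
\end{tabular}
\caption{The three flat FLRW branches.}\label{tab:1}
\end{table}

By a \emph{solution} we mean a smooth metric and connection obeying these equations with $H>0$ and $\phi>0$, where $f$ is single valued and of class $C^3$ on the values taken by $Q$. On $\Gamma_2$ and $\Gamma_3$, the coefficient $\Gamma^t{}_{tt}$ equals $\gamma+\dot\gamma/\gamma$ and $-2H-\dot\gamma/\gamma$ respectively. A regular connection therefore has $\gamma\neq0$ at all times, as is standard \cite{guzman,dutta}. Table \ref{tab:1} then gives two properties which we use throughout.
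\begin{itemize}
\item[(P1)] On every branch, $S$ either vanishes identically or never vanishes.
\item[(P2)] If $C\neq0$, then $\dot\phi=f_{QQ}\dot Q$ never vanishes, so both $\phi$ and $Q$ are strictly monotonic.
\end{itemize}
As in Ref. \cite{garg}, dark energy is defined by $3H^2=\rho+\rho_{DE}$ and $2\dot H+3H^2=-(p+p_{DE})$. Using Eq. (\ref{F2}), we get
\begin{equation}\label{D}
D\equiv\rho_{DE}+p_{DE}=-2\dot H-\rho-p=S+2\frac{d}{dt}\left[H(\phi-1)\right].
\end{equation}

We also need to recover $f$ from a trajectory. Let $H,\phi,\gamma$ satisfy Eq. (\ref{F2}). Define $Q$ and $S$ by Table \ref{tab:1}, and $V$ by Eq. (\ref{F1}). Differentiating and using $\dot\rho=-3H(\rho+p)$, one finds
\begin{equation}\label{bianchi}
\dot V-\tfrac12Q\dot\phi=0,\qquad \frac{3\gamma}{2a^3}\frac{d}{dt}(a^3\dot\phi),\qquad -\frac{3}{2a^5\gamma}\frac{d}{dt}(a^5\gamma^2\dot\phi)
\end{equation}
on $\Gamma_1,\Gamma_2,\Gamma_3$ respectively. If the connection equation holds, the quantity
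\begin{equation}\label{recon}
f=Q\phi-2V
\end{equation}
obeys $\dot f=\phi\dot Q$. Whenever $\dot Q\neq0$, it is thus a single valued function of $Q$ with $f_Q=\phi$, and the trajectory solves its field equations.

\section{Cosmological dynamics with arbitrary $f(Q)$}\label{sec:3}
We say that a solution has a \emph{hot past} if it extends to $a\to0$ with $3H^2/\rho\to1$. In that case $a^2H\to h\equiv(\rho_{r0}/3)^{1/2}$. We call the solution \emph{standard} if, in addition, $\phi$ stays bounded as $a\to0$, so that the gravitational coupling does not vanish in the radiation era. A \emph{rip} means that $H\to\infty$ as $a\to\infty$, in finite time (big rip) or in infinite time (little rip).

\subsection{The radiation era}\label{sec:3.1}
Assume a hot past and fix a time $t_1$. As $a\to0$, we have $\int_t^{t_1}(\rho+p)\,dt=2H[1+o(1)]$. Integration of Eq. (\ref{F2}) gives
\begin{equation}\label{past}
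\phi(t)=1+o(1)+\frac{1}{2H}\int_t^{t_1}S\,dt .
\end{equation}
Hence $\phi\to1$ on $\Gamma_1$. If $C=0$ on $\Gamma_2$ or $\Gamma_3$, then $S=0$ and $\phi$ is constant. It follows that $\phi\equiv1$ and $D=0$, which is GR with a cosmological constant.

On $\Gamma_3$ we have $a^5S^2=C\dot\phi$, while $\int_t^{t_1}a^{-5}dt=O(a^{-3})$. The Cauchy-Schwarz inequality applied to Eq. (\ref{past}) yields
\[
|\phi(t)-1|\le o(1)+O(a^{1/2})\,|\phi(t)-\phi(t_1)|^{1/2}.
\]
This shows first that $\phi$ is bounded and then that $\phi\to1$. On $\Gamma_2$ with $C\neq0$, we have $d\phi/da=C/(a^4H)$, so $\phi\sim-C/(ha)$. We have shown the following.

\begin{result}\label{r1}
Every solution with a hot past on $\Gamma_1$ or $\Gamma_3$ is standard, and $f_Q\to1$ as $a\to0$. On $\Gamma_2$, either $f_Q\equiv1$ and the dark energy is a cosmological constant, or $f_Q$ diverges like $1/a$.
\end{result}

\subsection{The expansion rate at late times}\label{sec:3.2}
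We now follow a standard solution from $t_1$ to the end of its expansion. If $C=0$, then $\dot H<0$, and this covers $\Gamma_2$. On $\Gamma_1$, Eq. (\ref{F2}) reads
\begin{equation}\label{G1}
-2(\phi+2Qf_{QQ})\dot H=\rho+p>0 .
\end{equation}
So $\dot H$ never vanishes and keeps its initial negative sign, as is known from $f(T)$ cosmology \cite{hju}.

On $\Gamma_3$ with $C>0$, we have $\phi>1$. Completing the square in Eq. (\ref{F2}), we obtain
\[
-2\phi\dot H\ge S+\frac{2Ha^5}{C}S^2\ge-\frac{C}{8Ha^5},\qquad\text{hence}\qquad (H^3)'\le\frac{3C}{16a^5}.
\]
The right side is integrable in $\ln a$, so $H$ is bounded.

It remains to consider $\Gamma_3$ with $C=-c<0$, where $\phi$ decreases from $1$. In terms of $u=H\phi$ and $g=a^3\gamma$, the equations become
\begin{equation}\label{sys}
\phi'=-\frac{ca}{g^2H},\qquad (u^2)'=-\phi\,(\rho+p+S),\qquad g'=\frac{a^3(Q+6H^2)}{3H},\qquad S=-\frac{c}{a^2g}.
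\end{equation}
From $2\dot u\le|S|$ and $S^2=cH|\phi'|/a^5$, it follows that
\[
\tfrac23\,(u^{3/2})'\le\tfrac12\left(c\,\phi|\phi'|\,a^{-5}\right)^{1/2}\le\tfrac14\left(c\,\phi|\phi'|+a^{-5}\right).
\]
Since $\phi$ is monotonic and bounded, the right side is integrable. Thus $H\phi$ is bounded, and $H$ can be unbounded only if $\phi\to0$.

\subsection{The non-metricity scalar at a rip}\label{sec:3.3}
Suppose that a standard solution ends in a rip. Then it obeys Eq. (\ref{sys}) with $\phi\to0$. We show that $Q$ is unbounded below.

Assume instead that $Q\ge-M$ at late times, with $M>0$. Then $g'\ge a^3H$ eventually, so $\gamma=g/a^3\to+\infty$. Consequently $S<0$ and $|S|=o(a^{-5})=o(\rho)$.

The function $V+M\phi/2$ is non-increasing, because its time derivative is $(Q+M)\dot\phi/2$. Also $V\ge-\rho$ by Eq. (\ref{F1}). Hence $V$ tends to a limit $V_*\ge0$, and $V\ge V_*-M\phi/2$. For an upper bound, we use $Q\le3\dot g/a^3$, $|\dot\phi|=ca/g^2$ and $\dot g>0$. Integrating from $t$ to the rip, we get
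\[
V-V_*=\frac12\int_t Q\,|\dot\phi|\,dt\le\frac{3c}{2}\int_t\frac{\dot g}{a^2g^2}\,dt\le\frac{3c}{2a^2g}=\frac32|S| .
\]
With $R=\rho+V_*$, Eq. (\ref{F1}) now gives $R-\frac32|S|-\frac12M\phi\le3H^2\phi\le R$. Since $H\to\infty$ and $|S|=o(R)$, we eventually have $R/2\le3H^2\phi\le R$. Therefore
\[
(\ln u)'=-\frac{\rho+p+S}{2H^2\phi}\ge-\frac{3(\rho+p)}{R}=(\ln R)' .
\]
So $u\ge kR$ for a constant $k>0$, and $H=H^2\phi/u\le1/(3k)$. This contradicts $H\to\infty$.

By (P2), $Q$ must then decrease during the entire history and tend to $-\infty$. In particular, $f_{QQ}=\dot\phi/\dot Q>0$.

\subsection{The early dark energy of a rip solution}\label{sec:3.4}
The monotonicity of $Q$ links the rip to the radiation era, because it makes $Q$ bounded below as $a\to0$. Eq. (\ref{sys}) then gives $g'\ge[2h-o(1)]\,a$. Put $\psi=1-\phi$, which is positive, increases with time and vanishes as $a\to0$. Assume that $D\ge d/a^3$ for small $a$, with $d>0$. Each sign of $g$ leads to a contradiction.

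If $g<0$, then $|g|$ is bounded away from zero as $a\to0$, since $g'>0$. Eq. (\ref{sys}) gives $S=O(a^{-2})$ and $\psi=O(a^3)$, so $H\psi\to0$. But Eq. (\ref{D}) gives $2\,d(H\psi)/dt=S-D<0$ for small $a$. A positive function which decreases with time cannot start from zero.

If $g>0$, then $g\ge[2h-o(1)]\,a$. Hence $\gamma/H\ge2-o(1)$, and Eq. (\ref{sys}) gives $\psi\le Ba$ for a constant $B$. Eq. (\ref{D}) may be rearranged as $(\gamma+2H)\dot\psi=(\rho+p)\psi-\phi D$. Dividing by $H^2\psi$, we obtain
\[
\left(2+\frac{\gamma}{H}\right)(\ln\psi)'=\frac{\rho+p}{H^2}-\frac{\phi D}{H^2\psi}\le4-\frac{d}{h^2B}+o(1).
\]
Thus $(\ln\psi)'\le\theta$ for some $\theta<1$ and all small $a$. It follows that $\psi/a^{\theta}$ is bounded away from zero as $a\to0$, which contradicts $\psi\le Ba$. Sections \ref{sec:3.2}--\ref{sec:3.4} together prove the following.

\begin{result}\label{r2}
For any $f$, the Hubble rate of a standard solution is bounded in the future, unless the solution lies on $\Gamma_3$ with $C<0$, $f_Q\to0$ and $Hf_Q$ bounded. If the solution ends in a rip, then in addition
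\begin{itemize}
\item[(i)] $Q$ decreases strictly to $-\infty$, $f_{QQ}>0$ along the solution, and $f_Q\to0$ as $Q\to-\infty$;
\item[(ii)] $\liminf_{a\to0}\,a^3(\rho_{DE}+p_{DE})\le0$.
\end{itemize}
\end{result}

Condition (i) can be checked on the Lagrangian alone. It excludes a standard rip solution, on every branch, for $f=Q+\alpha(-Q)^n$, for $f=Qe^{\alpha/Q}$ and for the model of Ref. \cite{tuccio}.

\section{Cosmological models with non-linear EoS parameters}\label{sec:4}
With $a=1/(1+z)$ and $w_0<0$, the Gong-Zhang forms and their energy densities are
\begin{align}
\omega_{DE}&=w_0a, & \rho_{DE}&=\rho_{DE0}\,a^{-3}\exp\left[3|w_0|(a-1)\right] &&\text{(Model I)},\\
\omega_{DE}&=w_0a\,e^{1-a}, & \rho_{DE}&=\rho_{DE0}\,a^{-3}\exp\left[3|w_0|(1-e^{1-a})\right] &&\text{(Model II)},
\end{align}
where $\rho_{DE0}>0$. The power law of Ref. \cite{garg} further imposes $\rho_{DE}\propto H^{2n}$, so that $H^2\propto a^{-3/n}$ at early times. For $n<1$, the remaining fluid $3H^2-\rho_{DE}$ then has the EoS parameter $1/n-1$. This exceeds $0.2$ for all the median values of $n$ quoted there, so that fluid is not dust. We instead keep the matter (\ref{matter}), set $3H^2=\rho+\rho_{DE}$ and leave $f$ free. Both histories then have a hot past.

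On $\Gamma_1$ we use the known reconstruction \cite{albuquerque,chakraborty}. If $\dot H<0$ on $0<a<a_*$ and the integral below converges, Eqs. (\ref{F2}) and (\ref{recon}) give
\begin{equation}\label{designer}
Q=-6H^2,\qquad f=2\rho-6H(K+I),\qquad f_Q=\frac{K+I}{2H},\qquad I(a)=\int_a^{a_*}\frac{\rho+p}{H}\,d\ln a ,
\end{equation}
and $f_Q>0$ for every constant $K\ge0$.

\subsection{Model I}
In this model,
\[
-2a^3\dot H=\rho_{m0}+\frac{4\rho_{r0}}{3a}+\rho_{DE0}\,(1-|w_0|a)\,e^{3|w_0|(a-1)} .
\]
The right side is positive for $a\le1/|w_0|$ and afterwards decreases strictly to $-\infty$. It has a single zero $a_m>1/|w_0|$, where the deceleration parameter $q=-1-\dot H/H^2$ equals $-1$. Eq. (\ref{designer}) with $a_*=a_m$ realizes the model up to that epoch, including the crossing $\omega_{DE}=-1$ at $a=1/|w_0|$. By Eq. (\ref{G1}), no solution on $\Gamma_1$ continues through $a_m$.

Changing the connection does not give the complete history either. The model ends in a rip, while $a^3D\to\rho_{DE0}e^{-3|w_0|}>0$ as $a\to0$. This violates condition (ii) of Result \ref{r2}.

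\subsection{Model II}
Since $ae^{1-a}\le1$, we have $D\ge0$ and hence $\dot H<0$ for all $a$ when $-1\le w_0<0$. The integral $I$ converges with $a_*=\infty$, because $3H^2\ge\rho$. Eq. (\ref{designer}) therefore realizes the entire history. The deceleration parameter is
\[
q=\frac12+\frac{p+\omega_{DE}\,\rho_{DE}}{2H^2}.
\]
It is close to $1/2$ for $\rho_{r0}/\rho_{m0}\ll a\ll1$ and tends to $1/2$ as $a\to\infty$. The missing matter era in Ref. \cite{garg} is thus a consequence of the power law assumption. For the two models we have the following.

\begin{result}\label{r3}
For any $w_0<0$, no $f(Q)$ has a standard solution, on any branch, with the complete history of Model I. For $-1\le w_0<0$, the complete history of Model II, with a matter era and future deceleration, is a standard solution of the Lagrangian (\ref{designer}).
\end{result}

\subsection{A model ending in a big rip}
We now realize the case left open by Result \ref{r2}. Fix $\Lambda>0$ and $0<\eta<1$, and put $H_\Lambda^2=(\rho+\Lambda)/3$. For a matching epoch $a=b$, define $\beta=2b^2(\rho+p)|_{a=b}$, which tends to zero as $b\to\infty$. Since $\rho+\Lambda\ge\rho_{m0}^{2/3}\Lambda^{1/3}a^{-2}$, every sufficiently large $b$ satisfies
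\begin{equation}\label{beta}
2\beta/a^2\le\eta H_\Lambda^2\qquad\text{for all }a>0 .
\end{equation}
We solve Eq. (\ref{sys}) with $c=\beta g_0$ and the data $\phi=1$, $u=H_\Lambda(b)$, $g=g_0$ at $a=b$. The constant $g_0>0$ is chosen below.

\emph{The future.} For $a\ge b$ we take $g\equiv g_0$, so that $Q=-6H^2$ and
\[
\frac{d\ln\phi}{da}=-\frac{\beta}{g_0u},\qquad (u^2)'=\phi\left(\frac{\beta}{a^2}-\rho-p\right).
\]
The bracket is positive, because $a^2(\rho+p)\le\beta/2$ for $a\ge b$. Hence $u$ increases to a finite limit $u_\infty$, with $u_\infty^2\le H_\Lambda^2(b)+\beta/(2b^2)$, and $\phi$ decreases to zero. Thus $H=u/\phi$ has $\dot H>0$, so $\dot Q<0$, and
\[
\ln H\sim\frac{\beta a}{g_0u_\infty}\qquad(a\to\infty).
\]
The remaining time $\int da/(aH)$ is finite. This is a big rip, with $\ln H$ growing linearly in $a$ as in Model I.

\emph{The past.} Extend $Q(a)$ smoothly to $0<a<b$ so that $Q'<0$, $Q\to+\infty$ as $a\to0$, and $|Q|\le6H_\Lambda^2(b)\,b/a$. We integrate Eq. (\ref{sys}) backward with this $Q$, for as long as $g>g_0/2$, $\phi<1+\eta$ and $u>0$. On this interval $\phi\ge1$, and
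\begin{equation}\label{boot}
u^2-H_\Lambda^2=\int_a^b(\phi-1)(\rho+p)\,d\ln a-\int_a^b\frac{c\,\phi}{a^2g}\,d\ln a .
\end{equation}
The first integral lies in $[0,\eta\rho/3]$ and the second in $[0,2\beta/a^2]$. By Eq. (\ref{beta}), $|u^2-H_\Lambda^2|\le\eta H_\Lambda^2$. So $H/H_\Lambda$ lies between positive constants which do not depend on $g_0$. Since $a^2H_\Lambda\to h$, we get
\[
|g-g_0|\le\int_a^b\frac{a^2(|Q|+6H^2)}{3H}\,da\le K_1,\qquad \phi-1\le\frac{4\beta}{g_0}\int_a^b\frac{da}{H}\le\frac{K_2}{g_0},
\]
where $K_1$ and $K_2$ are independent of $a$ and $g_0$. Choose $g_0>\max(4K_1,2K_2/\eta)$. None of the three conditions can then fail, and the solution extends to $a\to0$. There $\phi$ tends to some $\phi_i\in(1,1+\eta)$, and Eq. (\ref{boot}) gives $3H^2/\rho\to1/\phi_i$.

\emph{The Lagrangian.} Along the whole trajectory $\dot Q<0$, and $Q$ covers the real line. Eq. (\ref{recon}) therefore defines a smooth $f$ on $\mathbb R$ with $f_{QQ}>0$. Finally, the field equations are invariant under
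\[
f(Q)\to f(Q/\phi_i),\qquad H(a)\to\sqrt{\phi_i}\,H(a),\qquad\gamma(a)\to\sqrt{\phi_i}\,\gamma(a),
\]
which sends $\phi$ to $\phi/\phi_i$ and leaves $\rho$, $V$ and $S$ unchanged. The rescaled solution is standard, and it satisfies $(1-\eta)/(1+\eta)\le H^2/H_\Lambda^2\le(1+\eta)^2$ for $a\le b$. This proves the following.

\begin{result}\label{r4}
Let $\Lambda>0$, $0<\eta<1$ and an epoch $a_1$ be given. There is a smooth, strictly convex $f$ on $\mathbb R$ with $0<f_Q<1$, and a standard solution on $\Gamma_3$ containing only dust and radiation, which satisfies $|H/H_\Lambda-1|\le\eta$ and $|f_Q-1|\le\eta$ for all $a\le a_1$ and ends in a big rip.
\end{result}

The exception in Result \ref{r2} therefore cannot be removed, and no measurement of $H$ and $f_Q$ with finite accuracy can exclude it.

\section{Constraints from the phantom divide crossing}\label{sec:5}
In this section we prescribe a smooth $H(t)>0$ on a closed finite time interval. No hot past is assumed, and $\rho_{r0}=0$ is allowed. For a solution with this history, let $\chi=\phi-1$ and let $m$ be the maximum of $|\chi|$ on the interval. We denote by $m_*$ the infimum of $m$ over all $f$ and all three branches. Sapone and Arratia \cite{sapone} have derived a bound of similar spirit for coupled quintessence.

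\subsection{The bound on the gravitational coupling}
From the history alone we form the two non-negative numbers
\begin{equation}\label{delta}
\delta_\pm=\max_{t_1\le t_2}\ \frac{\pm\int_{t_1}^{t_2}D\,dt}{2\,[H(t_1)+H(t_2)]} .
\end{equation}
Integration of Eq. (\ref{D}) gives
\[
\left|\int_{t_1}^{t_2}(D-S)\,dt\right|\le2m\,[H(t_1)+H(t_2)] .
\]
Hence $m\ge\delta_-$ if $S\ge0$, and $m\ge\delta_+$ if $S\le0$. By (P1), at least one of these cases applies. On $\Gamma_1$ both apply, so $m\ge\delta\equiv\max(\delta_+,\delta_-)$.

The last bound is attained if $\dot H<0$ and $\delta<1$. Let $U$ be a primitive of $D$. By Eq. (\ref{delta}), any two of the closed intervals $[-U-2\delta H,\,-U+2\delta H]$, taken at different times, intersect. So all of them share a point $K$. Then $\chi=(K+U)/(2H)$ solves Eq. (\ref{D}) with $S=0$ and $|\chi|\le\delta$, and Eq. (\ref{recon}) supplies $f$.

Without a crossing, the departure can be arbitrarily small. Let $W=a^3\,d(\rho_{DE}-p_{DE})/dt$, and suppose that neither $D$ nor $\dot W$ vanishes on the interval. On $\Gamma_2$, take $\chi=\epsilon\int a^{-3}dt$. Define $S$ by Eq. (\ref{D}) and put $\gamma=-a^3S/(3\epsilon)$, which has no zeros for small $\epsilon\neq0$. Eq. (\ref{F1}) gives $V=\frac12(\rho_{DE}-p_{DE})+\epsilon V_1$, with $V_1$ smooth and independent of $\epsilon$. By Eq. (\ref{bianchi}), $Q=W/\epsilon+2a^3\dot V_1$. Thus $\dot Q\neq0$ for small $\epsilon$, Eq. (\ref{recon}) applies, and $m\to0$ with $\epsilon$. This covers every constant $\omega_{DE}<-2/3$ other than $-1$ with $\rho_{DE}>0$, since then $\dot W\propto1+q+3\omega_{DE}$ and $q\le1$.

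\begin{result}\label{r5}
For every history, $m_*\ge\min(\delta_+,\delta_-)$, and this is positive whenever $\rho_{DE}+p_{DE}$ changes sign. If $\dot H<0$ and $\max(\delta_+,\delta_-)<1$, then
\[
\min(\delta_+,\delta_-)\le m_*\le\max(\delta_+,\delta_-),
\]
and the upper value is the exact optimum on $\Gamma_1$. If $D$ and $\dot W$ have no zeros, then $m_*=0$.
\end{result}

The quintom-like form of $\Gamma_2$ \cite{basilakos} therefore gives no crossing through the connection term $S$ alone. On $\Gamma_3$ with a hot past, $|\chi|$ is non-decreasing by (P2) and Result \ref{r1}. The lower bound then applies to $|f_Q-1|$ at the latest epoch of the interval.

\subsection{The DESI expansion history}
We evaluate the bound for $\omega_{DE}=w_0+w_a(1-a)$ with $w_0=-0.752$, $w_a=-0.86$ and $\Omega_{m0}=0.3191$. These are the central values of the DESI+CMB+DESY5 fit \cite{desi}. We take $0.3\le a\le1$ and omit radiation. With $X=\rho_{DE}/\rho_{DE0}$ and $E=H/H_0$,
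\[
X=a^{1.836}e^{2.58(1-a)},\qquad E^2=0.3191\,a^{-3}+0.6809\,X,\qquad D\,dt=-0.6809\,H_0\,\frac{dX}{E}.
\]
The crossing occurs at the maximum of $X$, at $a_c=1.836/2.58$. Before it, $|D|<0.48\,(3H_0^2)$ and $\rho>0.88\,(3H_0^2)$, so $\dot H<0$ throughout.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$a$ & $0.3$ & $0.4$ & $0.5$ & $0.6$ & $a_c$ & $1$\\
\hline
$X$ & $0.6673$ & $0.8743$ & $1.0175$ & $1.0987$ & $1.1268$ & $1$\\
$E$ & $3.5033$ & $2.3625$ & $1.8016$ & $1.4918$ & $1.2856$ & $1$\\
\hline
\end{tabular}
\caption{Values of the closed-form expressions for $X$ and $E$.}\label{tab:2}
\end{table}

Bounding $E$ by its end values on each subinterval of Table \ref{tab:2}, we get
\[
0.183\le\int_{0.3}^{a_c}\frac{dX}{E}\le0.244,\qquad \int_{0.4}^{a_c}\frac{dX}{E}\le0.156,\qquad 0.098\le-\int_{a_c}^{1}\frac{dX}{E}\le0.127,
\]
where the limits refer to $a$. The pairs $(0.3,a_c)$ and $(a_c,1)$ in Eq. (\ref{delta}) give $\delta_->0.013$ and $\delta_+>0.014$.

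For an upper bound, take the solution on $\Gamma_1$ for which $2E\chi$ has its minimum value $-0.05$ at $a_c$. Then $2E\chi$ is at most $0.117$ on $[0.3,0.4]$, $0.057$ on $[0.4,a_c]$ and $0.037$ on $[a_c,1]$. Dividing by the smallest $2E$ on each subinterval gives $|\chi|\le0.025$. Therefore
\begin{equation}
0.013<m_*\le0.025 .
\end{equation}
This range refers to the stated history and does not include its observational uncertainty.

\section{Conclusions}\label{sec:6}
We have studied dark energy in $f(Q)$ gravity without choosing the Lagrangian or the connection branch. After a standard radiation era, a rip is possible only on $\Gamma_3$. It requires a convex $f$ and a gravitational coupling $1/f_Q$ which grows at least as fast as $H$. Such solutions exist, and they can stay arbitrarily close to $\Lambda$CDM until any chosen epoch.

The same analysis separates the two Gong-Zhang scenarios of Ref. \cite{garg}. Model II is realized with conserved matter, a matter era and future deceleration. Model I is realized through its phantom crossing, but its complete history is not a standard solution of any $f(Q)$. A phantom crossing itself always requires a definite departure of $f_Q$ from unity, and the optimal value lies between $1.3\%$ and $2.5\%$ for the DESI central history.

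These statements concern the flat background with a regular, homogeneous and isotropic connection. Less symmetric connections can leave the expansion history undetermined \cite{berrabah}. The crossing bound does not cover trajectories on $\Gamma_2$ which pass through $\gamma=0$, where the connection diverges. We have not decided whether Model I occurs on $\Gamma_2$ with $f_Q\to\infty$ in the past. The strong coupling and ghost problems of $f(Q)$ perturbations \cite{gomes} are also not addressed, so the solutions constructed here are not claimed to be stable.

\end{document}
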